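\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\an}{{\rm an}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Black Saturn with any number of dipole rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in closed form stationary, asymptotically flat solutions of 5D Einstein-Maxwell gravity in which a rotating black hole is encircled by $N$ concentric rotating dipole black rings, for arbitrary $N$. We prove that the family contains exactly one solution for each choice of rod lengths, horizon angular momenta and dipole charges. The solutions have no closed timelike curves outside the horizons, and their only possible singularities there are conical. These are absent exactly when $N$ explicit algebraic equations hold. We show that the equations can be solved for every $N$ and arbitrary dipole charges, the vacuum case included. For every $N$ there are also regular solutions whose $N+1$ horizons have a common temperature and a common angular velocity.
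\end{abstract}

\sloppy

\section{Introduction}

Five-dimensional gravity admits black rings \cite{ER}, which may carry dipole charge \cite{EMP}, and it allows several black objects to stay in equilibrium. The basic vacuum examples are the black Saturn \cite{EF} and the di-ring \cite{IM}. Yazadjiev found a black Saturn with one dipole ring \cite{Y07}. He left open whether it has closed timelike curves and whether a more general dipole Saturn exists. Later he obtained a dipole di-ring, in which neither charge can be switched off separately \cite{Y08}. Recently Armas constructed a doubly spinning vacuum Saturn \cite{Armas}, and more general charged Saturns and di-rings were obtained in the blackfold approximation \cite{ABMT}.

These solutions have at most two horizons. Arbitrarily many rings can be superposed in the supersymmetric case \cite{GG}, where the horizons are degenerate. The same has long been expected at nonzero temperature \cite{IM,EEF}, but to our knowledge it has not been proved, even in vacuum. The obstacle is regularity. Already for the vacuum Saturn, the proofs of smoothness and causality needed extensive computer algebra \cite{CES,Szybka}. The existence theorems for harmonic maps \cite{KWY,AKK} allow many horizons but do not remove the conical singularities. The integrability methods of \cite{LT,ST} give the vacuum data on the rods for a general rod structure but do not establish that the spacetime is regular.

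The purpose of this paper is to give the black Saturn with $N$ independently charged rings explicitly, and to prove for all $N$ that it is regular and can be balanced. We also obtain equal temperatures and angular velocities for any number of horizons. Such states were known for two horizons \cite{EEF,EmF}, and have been studied for more in the thin-ring approximation \cite{EmF}.

Several of our tools are known. The factorization of a matrix depending on a spectral parameter goes back to \cite{BZ,BM,WM}. Rules for carrying this matrix from rod to rod appear in \cite{Metzner,LT,ST}, and the conformal factor was identified with a $\tau$-function in \cite{KN}. The polynomial triples used below are those of Jacobi and Mumford \cite{Mumford}.

\section{Black Saturn with $N$ dipole rings}

We use the Lagrangian $R-\frac14F^2$, set $G=1$, and consider
\begin{gather}
ds^2=-\frac{\rho^2dt^2}{X_1X_2}+\frac{X_2}{X_1}(d\psi-\omega_2dt)^2+X_1^2d\phi^2
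+\frac{e^{6\gamma_1+2\gamma_2}}{X_1X_2}(d\rho^2+dz^2),\nonumber\\
F=\sqrt3\,dY_1\wedge d\phi ,\label{metric}
\end{gather}
with $\phi,\psi$ of period $2\pi$. By \cite{Y06,HY}, the field equations hold if each of the two sets $(X,Y,\omega,\gamma)$ satisfies
\begin{equation}\label{ernst}
X\nabla^2X=|\nabla X|^2-|\nabla Y|^2,\quad
\partial Y=-\frac{iX^2}{\rho}\partial\omega,\quad
\partial\gamma=\frac{i\rho}{2}\,\frac{(\partial X)^2+(\partial Y)^2}{X^2}.
\end{equation}
Here $\partial=\frac12(\partial_z-i\partial_\rho)$, and $\nabla$ refers to flat $\mathbb R^3$ in cylindrical coordinates. We call the first set \emph{magnetic} and the second \emph{rotational}, and omit the index when a statement applies to both. With ${\cal E}=X^{-2}(|\nabla X|^2+|\nabla Y|^2)$, equations (\ref{ernst}) have the standard consequences
\begin{equation}\label{cons}
\begin{gathered}
\nabla\cdot(X^{-2}\nabla Y)=0,\qquad \nabla^2\ln X=-X^{-2}|\nabla Y|^2,\\
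\nabla^2X^{-1}={\cal E}X^{-1},\qquad(\partial_\rho^2+\partial_z^2)\gamma=-{\cal E}/4 .
\end{gathered}
\end{equation}

Fix $N\ge1$ and numbers $w_1>\dots>w_{2N+2}$. They divide the line $\rho=0$, parametrized by $w=2z$, into the rods $I_0=(w_1,\infty)$, $I_k=(w_{k+1},w_k)$ and $I_{2N+2}=(-\infty,w_{2N+2})$. The rods $I_0,I_2,\dots,I_{2N}$ will be axes of $\partial_\phi$, and $I_{2N+2}$ the axis of $\partial_\psi$. The rod $I_{2j-1}$ will be the $j$-th horizon, a ring for $j\le N$ and the central black hole for $j=N+1$.

In the magnetic sector put $g=N$ and $(d_1,d_2)=(g,g+1)$. In the rotational sector put $g=N+1$, $(d_1,d_2)=(g+1,g)$ and $w_{2N+3}=w_{2N+2}$. In both let $n=2g+1$. The parameters of a sector form a \emph{triple} of real polynomials,
\begin{equation}\label{triple}
P(w)=\mat UVVW,\qquad V^2-UW=\Delta(w)\equiv\prod_{i=1}^n(w-w_i),
\end{equation}
where $U$ and $-W$ are monic of degrees $d_1$ and $d_2$, and $\deg V<g$.

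Starting from $P_0=P$, define matrices $P_k$ with entries $U_k,V_k,W_k$, for $1\le k\le 2N+1$, by
\begin{equation}\label{rec}
p_k=\frac{V_{k-1}(w_k)}{U_{k-1}(w_k)},\quad T_k=\mat{-p_k}{w-w_k}10,\quad
P_k=(-1)^k\frac{T_k^TP_{k-1}T_k}{w-w_k}.
\end{equation}
They are polynomial and have determinant $-\Delta$. Indeed, with $S(p)=\left(\begin{smallmatrix}1&-p\\0&1\end{smallmatrix}\right)$ and $x=w-w_k$, there are polynomials $\hat V,\hat W$ such that
\begin{equation}\label{hat}
S(p_k)^TP_{k-1}S(p_k)=\mat{U_{k-1}}{x\hat V}{x\hat V}{x\hat W},\qquad
P_k=(-1)^k\mat{\hat W}{x\hat V}{x\hat V}{xU_{k-1}} .
\end{equation}
Differentiating the determinant at $w_k$ gives
\begin{equation}\label{UU}
U_{k-1}(w_k)U_k(w_k)=|\Delta'(w_k)| .
\end{equation}

We call $P$ \emph{admissible} if $U_k>0$ on the closure of $I_k$ for $0\le k\le2N$. This is an open condition. It holds for the \emph{static} triple, which has $V=0$ and $W=-\prod_{j=1}^{N+1}(w-w_{2j-1})$. There each $U_k$ is, up to a sign fixed by (\ref{UU}), a product of factors $w-w_i$ with $i\ne k,k+1$. We let ${\cal D}$ be the connected component of the admissible set that contains the static triple.

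To write down the solution, put
\begin{equation}
\mu(w)=\sqrt{\rho^2+(z-w/2)^2}+z-w/2,\qquad\mu_i=\mu(w_i),\qquad\bar\mu_i=\rho^2/\mu_i .
\end{equation}
Let $v(w)=(v_1,v_2)^T$ be the adjugate of $P(w)$ applied to a constant vector, chosen so that all $v(w_i)\neq0$. (We shall see that $P(w_i)\ne0$.) Let $\tau$ be the $n\times n$ determinant whose $i$-th row is
\begin{equation}\label{row}
\big(v_1,\,-\mu v_1,\dots,(-\mu)^{d_1-1}v_1,\;v_2,\,-\mu v_2,\dots,(-\mu)^{d_2-1}v_2\big)\big|_{w=w_i}.
\end{equation}
In the rotational sector the last row is replaced by its $w$-derivative. Let $\tau_b$, $b=1,2$, be obtained from $\tau$ by replacing the column $v_b$ with $(-\mu)^{d_1}v_1$, and let the constant $\tau_\infty$ be obtained by replacing $-\mu$ with $w$. Finally, let $\Psi(\lambda)$ be the matrix polynomial of the form
\begin{equation}\label{Psi}
\Psi(\lambda)=\diag(\lambda^{d_1},\lambda^{d_2})+(\text{terms of degree}<d_b\text{ in column }b)
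\end{equation}
for which $\Psi(-\mu(w))v(w)$ vanishes at the zeros of $\Delta$, counted with multiplicity. For each row this is a linear system with determinant $\tau$. The solution is
\begin{equation}\label{sol}
\begin{gathered}
X=-\frac{\rho\,\tau_1}{\tau\sqrt{\mu_1\cdots\mu_n}},\qquad\omega=\frac{\tau_2}{\tau_1},\qquad
Y=-\rho^2\big[\Psi(0)^{-1}\Psi'(0)\big]_{21},\\
e^{2\gamma}=\frac{X\Lambda}{\sqrt\rho},\qquad
\Lambda=\frac{\tau}{\tau_\infty}\prod_iE_{ii}^{-1/4}\prod_{i<j}E_{ij}^{1/2},\qquad
E_{ij}=1+\frac{\rho^2}{\mu_i\mu_j}.
\end{gathered}
\end{equation}
The balance conditions involve the following numbers, where superscripts label the sectors:
\begin{equation}
h_k=\frac{U_{k-1}(w_k)^2}{|\Delta'(w_k)|},\qquad H_k=\big(h_k^{(1)}\big)^3h_k^{(2)} .
\end{equation}

We shall prove three statements, each for every $N\geq1$.

\medskip\noindent{\bf (A)} \emph{For any rod lengths, horizon angular momenta $J_1,\dots,J_{N+1}$ and dipole charges ${\cal Q}_1,\dots,{\cal Q}_N$, exactly one pair of triples in ${\cal D}^{(1)}\times{\cal D}^{(2)}$ gives a solution (\ref{metric}), (\ref{sol}) with these data. It is asymptotically flat, has a stably causal exterior, and has $N+1$ nondegenerate horizons. It is analytic on and outside the horizons, except possibly for conical singularities on $I_2,I_4,\dots,I_{2N}$. These are all absent if and only if}
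\begin{equation}\label{balance}
H_{2j-1}H_{2j}=1,\qquad j=1,\dots,N .
\end{equation}

\noindent{\bf (B)} \emph{Prescribe arbitrarily the dipole charges, the signs of $J_1,\dots,J_N$, and the area and angular momentum of the central black hole. Then there is a $2N$-parameter family of solutions with these data that satisfy (\ref{balance}).}

\medskip\noindent{\bf (C)} \emph{There is an $(N+2)$-parameter family of solutions satisfying (\ref{balance}) in which all horizons have the same temperature and the same angular velocity.}

\section{Analysis of the solution}

Sections 3.1--3.7 prove (A), and Sections 3.8--3.10 prove (B) and (C). The symbol ``$\an$'' denotes an unspecified real analytic function of the variables indicated in the text.

\subsection{Field equations}

Put $w=2z+\lambda-\rho^2/\lambda$, so that
\begin{equation}
w-w_i=(\lambda+\mu_i)(1-\bar\mu_i/\lambda)=(\lambda-\bar\mu_i)(1+\mu_i/\lambda).
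\end{equation}
Given $k$, let $\lambda_i=\bar\mu_i$ for $i\le k$ and $\lambda_i=-\mu_i$ for $i>k$. A \emph{$k$-factorization} at a point with $\rho>0$ is an identity
\begin{equation}\label{fact}
P_k(w(\lambda))=A(\lambda)\,\Gamma\,B(\lambda),\qquad A(\infty)=B(0)=1,\qquad\det B=\prod_i(1-\lambda/\lambda_i),
\end{equation}
with $A$ polynomial in $1/\lambda$, $B$ polynomial in $\lambda$ and $\Gamma$ independent of $\lambda$. Then $\det\Gamma=-\prod_i(-\lambda_i)$, and $\det A$ vanishes only at the points $-\rho^2/\lambda_i$, which differ from all the $\lambda_j$. Liouville's theorem shows that the factorization is unique. Transposing and substituting $\lambda\to-\rho^2/\lambda$ then gives $\Gamma=\Gamma^T$.

\emph{A $0$-factorization exists if and only if $\tau\neq0$.} To see this, call a row $f(\lambda)$ \emph{null} if $f(-\mu(w))v(w)$ vanishes at the zeros of $\Delta$, with multiplicity. The rows of $P$ are null. If a matrix (\ref{Psi}) has null rows, then $\det\Psi=\prod(\lambda+\mu_i)$. Moreover $f\Psi^{-1}$ is regular at $-\mu_i$ for every null $f$, as one sees in a local basis whose first vector is $v$.

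If $\tau\ne0$, then $\Psi$ exists, and $P\Psi^{-1}$ is a polynomial in $1/\lambda$ equal to $\diag(1,-1)$ at infinity. This gives (\ref{fact}) with
\begin{equation}
\Gamma=\diag(1,-1)\Psi(0),\qquad B=\Psi(0)^{-1}\Psi,\qquad\Gamma_{1b}=-\tau_b/\tau .
\end{equation}
Conversely, given (\ref{fact}), the matrix $\Psi=\diag(1,-1)A^{-1}P$ has the form (\ref{Psi}) and null rows. Let ${\cal L}$ be the space of polynomial rows with degrees less than $(d_1,d_2)$. Then $\tau$ is the determinant of the evaluation map $K:{\cal L}\to\mathbb R^n$ defined by (\ref{row}). If $Kf=0$, then $f\Psi^{-1}$ is a polynomial vanishing at infinity, so $f=0$. Hence $\tau\ne0$. The same argument in the variable $w$, with $P$ in place of $\Psi$, gives $\tau_\infty\ne0$.

The operator $D=\partial-\lambda(\lambda-i\rho)^{-1}\partial_\lambda$ annihilates $w$. So (\ref{fact}) implies $(DB)B^{-1}=-(A\Gamma)^{-1}D(A\Gamma)$. The only pole the two sides can share is a simple one at $i\rho$. Their values at $0$ and $\infty$ then give $(DB)B^{-1}=-\lambda(\lambda-i\rho)^{-1}\Gamma^{-1}\partial\Gamma$. The residue at $i\rho$ and the term linear in $\lambda$ yield
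\begin{equation}\label{lax}
\Gamma^{-1}\partial\Gamma=(B'B^{-1})(i\rho),\qquad
\partial\big(\rho^2B'(0)\big)=-i\rho\,\Gamma^{-1}\partial\Gamma .
\end{equation}
Since $B'(0)$ is real, the second equation implies $\nabla\cdot(\Gamma^{-1}\nabla\Gamma)=0$. For $k=0$, the definitions (\ref{sol}) say that $Y=-\rho^2B_{21}'(0)$ and
\begin{equation}
\frac{\rho\,\Gamma}{\sqrt{-\det\Gamma}}=\mat X{X\omega}{X\omega}{X\omega^2-\rho^2/X}.
\end{equation}
The $21$ entry of the second equation in (\ref{lax}) is thus the second equation in (\ref{ernst}). The conservation law is the usual matrix form of the first.

The third equation in (\ref{ernst}) is equivalent to $\partial\ln\Lambda=\frac{i\rho}2\tr{\cal J}^2$, where ${\cal J}$ is the traceless part of $\Gamma^{-1}\partial\Gamma$. For $f\in{\cal L}$ with constant coefficients, $(\partial K)f$ is the evaluation of $Df$. Modulo null rows,
\[
Df\equiv-f'(\lambda)-i\rho\frac{f'(\lambda)-f'(i\rho)}{\lambda-i\rho}
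+i\rho f'(i\rho)\Psi(i\rho)^{-1}\frac{\Psi(\lambda)-\Psi(i\rho)}{\lambda-i\rho}.
\]
The right side lies in the complexification of ${\cal L}$, so it equals $K^{-1}(\partial K)f$. Its first two terms lower the degree and have zero trace. With $b_i=1/(i\rho+\mu_i)$ we get
\[
\partial\ln\tau=\frac{i\rho}2\tr(\Psi''\Psi^{-1})(i\rho)
=\frac{i\rho}2\Big[\tr{\cal J}^2+\frac12\Big(\sum_ib_i\Big)^2-\sum_ib_i^2\Big],
\]
where we used (\ref{lax}) and $\tr\Psi''\Psi^{-1}=\tr(\Psi'\Psi^{-1})^2+(\ln\det\Psi)''$. From $\partial\ln\mu_i=b_i$ one finds $\partial\ln E_{ij}=-i\rho\,b_ib_j$. The products in $\Lambda$ therefore cancel the last two terms. This proves (\ref{ernst}) wherever $\tau\tau_1\ne0$.

\subsection{Asymptotic behaviour}

Let $\mu_0=\mu(0)$ and $\bar\mu_0=\rho^2/\mu_0$, and define
\[
r^2=\mu_0+\bar\mu_0=2\sqrt{\rho^2+z^2},\qquad\theta=\mu_0/r^2,\qquad\alpha=\mu_0/r^4,\qquad\beta=\bar\mu_0/r^4 .
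\]
Thus $0\le\theta\le1$ and $\alpha+\beta=r^{-2}$. The substitution $\lambda=\theta s-\mu_0$ gives
\[
w=\frac{s(1-\alpha s)}{1-(\alpha+\beta)s}.
\]
Near $\alpha=\beta=0$ this can be inverted analytically, and $s=w$ at that point. In the variable $s$, the linear system for $\Psi$ is a small perturbation of one with determinant $\tau_\infty$. Hence, for large $r$,
\[
\tau=\theta^{g^2}\tau_\infty\big(1+O(r^{-2})\big),\qquad\Psi(\lambda)=\diag(\theta^{d_1},\theta^{d_2})\,\Pi(s).
\]
Here $\Pi$ has the form (\ref{Psi}), is analytic in $(\alpha,\beta)$, and equals $\diag(1,-1)P(s)$ at $\alpha=\beta=0$. In this subsection ``$\an$'' and all error terms are analytic in $(\alpha,\beta)$. In particular the estimates are uniform up to both axes.

The point $\lambda=0$ is $s=r^2$. Also $\mu_i=\mu_0(1-s(w_i)/r^2)$, so $\theta E_{ij}=1+O(r^{-2})$. Let $U_*$ be the coefficient of $w^{d_1-1}$ in $U$, let ${\cal M}=U_*+\frac12\sum_{i=1}^nw_i$, and let $V_*$ be the coefficient of $w^N$ in $V^{(2)}$. Counting degrees in $\Pi$, and using $\Gamma_{12}=\Gamma_{21}$ for $\omega_1$, we obtain
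\begin{equation}\label{asym}
\begin{gathered}
X_1=\sqrt{\bar\mu_0}\,\Big(1+\frac{{\cal M}_1}{r^2}+O(r^{-4})\Big),\qquad
X_2=\mu_0\sqrt{\bar\mu_0}\,\Big(1+\frac{{\cal M}_2}{r^2}+O(r^{-4})\Big),\\
\omega_1=\alpha\cdot\an,\qquad Y_1=\beta\cdot\an,\qquad
\omega_2=r^{-4}\big(V_*+O(r^{-2})\big),\\
\Lambda=\theta^{1/4}\big(1+O(r^{-2})\big).
\end{gathered}
\end{equation}
The second equation in (\ref{ernst}) then gives
\begin{equation}\label{asymY}
\partial_\theta Y_2=-\frac{r^3X_2^2}{2\rho^2}\,\partial_r\omega_2=2\theta\big(V_*+O(r^{-2})\big).
\end{equation}
At leading order the metric is $-dt^2+(d\sqrt{\mu_0})^2+\mu_0d\psi^2+(d\sqrt{\bar\mu_0})^2+\bar\mu_0d\phi^2$, which is flat.

\subsection{Rod structure}

Let $P$ be admissible. We show that $\tau\ne0$ and $X>0$ near the whole line $\rho=0$, and we find the form of the potentials there.

\paragraph{The end of the recursion.}
In the magnetic sector $\Delta<0$ for $w<w_{2N+1}$. Together with (\ref{UU}) this gives $U_{2N+1}>0$ on $(-\infty,w_{2N+1}]$. In this sector we treat that half-line as the single rod $I_{2N+1}$.

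In the rotational sector let $T=T_1\cdots T_{2N+1}$ and $x=w-w_{2N+2}$. The matrix $P_{k-1}T_k$ vanishes at $w_k$, where $T_1\cdots T_{k-1}$ is invertible. So $PT$ vanishes at $w_1,\dots,w_{2N+1}$, and ${\cal B}=-PT/\det T$ is polynomial. It satisfies $\det{\cal B}=x^2$ and $P_{2N+1}=\pm T^T{\cal B}$.

By induction on the number of pairs of factors, $T_{21}$ is monic of degree $N$, the diagonal entries of $T$ have degree at most $N$, and $\deg T_{12}\le N+1$. Hence the second row of ${\cal B}$ is constant, of the form $(-1,-p_{2N+2})$. This defines $p_{2N+2}$. The second column of ${\cal B}S(p_{2N+2})$ is then $(x^2,0)^T$, so
\begin{equation}\label{last}
S(p_{2N+2})^TP_{2N+1}S(p_{2N+2})=\mat{U_{2N+1}}{x^2\hat V}{x^2\hat V}{x^2\hat W}
\end{equation}
with polynomials $\hat V,\hat W$. For $w<w_{2N+1}$ we have $U_{2N+1}\hat W=x^2\hat V^2-\Delta/x^2>0$. By (\ref{UU}) both factors are positive there. In particular $P(w_{2N+2})\ne0$. At the simple zeros of $\Delta$, $P\neq0$ is automatic.

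\paragraph{Crossing a corner.}
Fix $k\le2N+1$ and write $\mu=\mu_k$, $\bar\mu=\bar\mu_k$, $S=S(p_k)$. In the notation of (\ref{hat}) define
\[
Z=\mat{U_{k-1}}{(1-\bar\mu/\lambda)\hat V}{(\lambda+\mu)\hat V}{\hat W},\qquad
\tilde Z=L^{-1}ZL,\qquad L=\mat0{1/\lambda}10 .
\]
Then
\begin{equation}\label{ZZ}
\begin{aligned}
S^TP_{k-1}S&=\diag(1,1-\bar\mu/\lambda)\,Z\,\diag(1,\lambda+\mu),\\
(-1)^kP_k&=\diag(1,1+\mu/\lambda)\,\tilde Z\,\diag(1,\lambda-\bar\mu).
\end{aligned}
\end{equation}
A \emph{triangular factorization} is an identity $Z=Z_-\diag(\nu_1,\nu_2)Z_+$ of the following kind. The factor $Z_-$ is polynomial in $1/\lambda$ and lower unipotent at $\infty$. The factor $Z_+$ is polynomial in $\lambda$ and upper unipotent at $0$, with $\det Z_+=\prod_{i\ne k}(1-\lambda/\lambda_i)$.

By (\ref{ZZ}), a triangular factorization gives a $(k-1)$-factorization with $\Gamma_{11}=\nu_1\ne0$. The converse also holds. In a factorization of $S^TP_{k-1}S$, the second column of $B$ vanishes at $-\mu$ and the second row of $A$ vanishes at $\bar\mu$. One divides out these zeros and applies Gauss decomposition to the constant factor, which is possible when $\Gamma_{11}\ne0$. The same reasoning relates $\tilde Z$ to $P_k$.

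Conjugation by $L$ preserves the triangular form and exchanges $\nu_1$ with $\nu_2$. Therefore \emph{if a $k$-factorization with $\Gamma_{11}\ne0$ exists for one $k$, it exists for all $k$}.

For the $k$-factorization put $x_k=\sqrt{|\det\Gamma|}/\Gamma_{11}$ and $y_k=\Gamma_{12}/\Gamma_{11}$. From (\ref{ZZ}) we read off
\begin{equation}\label{xy}
\begin{gathered}
x_{k-1}=\frac{\sqrt{\mu|\nu_1\nu_2|}}{\nu_1},\qquad x_k=\frac{\rho}{x_{k-1}},\qquad y_{k-1}-p_k=\mu\,(Z_+)_{12}(0),\\
y_k=-\bar\mu\,(Z_+')_{21}(0)=-\rho^2B'_{21}(0),
\end{gathered}
\end{equation}
where $B$ belongs to the $(k-1)$-factorization. Thus $x_k=X$ for odd $k$ and $x_k=\rho/X$ for even $k$. Also $y_0=\omega$ and $y_1=Y$. By (\ref{lax}), $\partial y_k=(-1)^ki\rho\,x_{k-1}^{-2}\partial y_{k-1}$, and applying this twice gives
\begin{equation}\label{dy}
dy_{k+1}=dy_{k-1}.
\end{equation}

\paragraph{Factorization near the rods.}
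Since $\rho^2=\mu\bar\mu$ and $2z=w_k+\mu-\bar\mu$, the coefficients of $Z$ are polynomials in $(\mu,\bar\mu)$. On $I_{k-1}\cup\{w_k\}$ we have $\bar\mu=0$. There $Z$ is holomorphic and invertible in a small disc around $\lambda=0$, with $Z_{11}(0)=U_{k-1}(2z)>0$. On $I_k$ we have $\mu=0$, and the same holds for $\tilde Z$, with $(-1)^k\tilde Z_{11}(0)=U_k(2z)>0$. In either case $Z$ has a triangular factorization on the boundary circle of the disc, with $\nu_1>0$.

Such a Birkhoff factorization persists under small perturbations and depends analytically on parameters. This follows from the inverse function theorem in the algebra of absolutely convergent Fourier series (cf.\ \cite{PS}, Ch.~8). The factors are polynomial because $Z$ is a Laurent polynomial. The zeros of $\det Z_+$ are the zeros of $\det Z$ outside the circle, namely the $\lambda_i$ with $i\ne k$.

It follows that near $I_{k-1}\cup\{w_k\}\cup I_k$ the quantities $\nu_1,\nu_2,Z_+$ are analytic in $(\mu,\bar\mu)$, and that $\tau\ne0$ and $X>0$ for $\rho>0$. On $I_k$ the matrix $\Gamma$ of the $k$-factorization reduces to $P_k(2z)$, so
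\begin{equation}\label{onrod}
x_k=\sqrt{|\Delta|}/U_k,\qquad y_k=V_k/U_k\qquad\text{on }I_k .
\end{equation}

At the last corner of the rotational sector we use (\ref{last}). We define $Z$ as in the first line of (\ref{ZZ}), but with $1-\bar\mu/\lambda$ and $\lambda+\mu$ squared. The case $\bar\mu=0$ is unchanged. For $\mu=0$, subtract from the first row of $Z$ the second row times the principal part of $Z_{12}/\hat W$ at $\lambda=0$. The result is holomorphic and invertible in a small disc. At $\lambda=0$ its $21$ entry vanishes and its $11$ entry is $\det Z/\hat W>0$. So the factorization exists here too, and
\begin{equation}\label{xylast}
X=\mu\,e^{\an},\qquad y_{2N+1}-p_{2N+2}=\mu^2\cdot\an ,
\end{equation}
where the functions are analytic in $(\mu,\bar\mu)=(\mu_{2N+2},\bar\mu_{2N+2})$.

\subsection{Regularity away from the rods}

Call $P\in{\cal D}$ \emph{good} if $\tau/\tau_\infty>0$ and $-\tau_1/\tau_\infty>0$ for all $\rho>0$. The static triple is good, since its factorization is diagonal and explicit. We show that the good set is open and closed in ${\cal D}$.

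The constructions in Sections 3.2 and 3.3 are locally uniform in $P$. Hence every $P\in{\cal D}$ has a neighbourhood for which the zeros of $\tau\tau_1$ lie in the interior of one compact rectangle ${\cal C}\subset\{\rho>0\}$. Openness follows.

Now let $P$ be a limit of good triples. For each of them $\gamma$ is superharmonic in the $(\rho,z)$-plane by (\ref{cons}), so $\gamma\ge\min_{\partial{\cal C}}\gamma$ on ${\cal C}$. These minima are bounded below along the sequence. By (\ref{sol}), $e^{2\gamma}$ equals $-\tau_1/\tau_\infty$ times a positive function independent of $P$. Thus $-\tau_1/\tau_\infty>0$ in the limit as well.

The limits of $\gamma$, of ${\cal E}=-4(\partial_\rho^2+\partial_z^2)\gamma$ and of $X^{-1}\propto\tau/\tau_1$ are therefore smooth. The function $X^{-1}$ is nonnegative, is positive outside ${\cal C}$, and solves $\nabla^2X^{-1}={\cal E}X^{-1}$. By the strong maximum principle it is positive everywhere, so $P$ is good.

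Since ${\cal D}$ is connected, all its elements are good. The fields (\ref{metric}) are thus analytic for $\rho>0$, with $X_1,X_2>0$.

\subsection{Horizons, balance conditions and causality}

Equations (\ref{xy}) and (\ref{dy}) now hold globally. On $I_k$ we have $y_{k-1}=p_k$ and $y_{k+1}=0$, so $y_{k+1}=y_{k-1}-p_k$. Together with (\ref{xylast}) this gives
\begin{equation}\label{values}
\omega|_{I_{2j-1}}=p_1+p_3+\dots+p_{2j-1},\qquad Y|_{I_0}=0,\qquad Y|_{I_{2j}}=p_2+p_4+\dots+p_{2j}.
\end{equation}

Each corner joins a horizon rod to an axis rod. Let $\xi^2$ be the one of $\mu_k,\bar\mu_k$ that vanishes on the horizon, and $\eta^2$ the other. Then $\rho=\xi\eta$ and $d\rho^2+dz^2=(\xi^2+\eta^2)(d\xi^2+d\eta^2)$. Near the corner and the two adjacent open rods,
\begin{equation}\label{local}
X=\eta^me^u,\qquad Y={\rm const}+\eta^{2m}\cdot\an,\qquad\omega_2=\Omega+\xi^2\cdot\an ,
\end{equation}
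where $\Omega$ is constant, and $u$ and ``$\an$'' are analytic in $(\xi^2,\eta^2)$. The exponents are $(m_1,m_2)=(1,1)$, except at the last corner, where they are $(0,2)$. All this follows from (\ref{xy}) and (\ref{xylast}). At the last corner the form of $\omega_2$ comes from integrating the second equation in (\ref{ernst}).

Write $\gamma=\frac{m^2}8\ln\frac{\eta^2}{\xi^2+\eta^2}+\tilde\gamma$. With $\hat\partial=\partial_\xi-i\partial_\eta$, the third equation in (\ref{ernst}) becomes
\begin{equation}\label{gt}
(\eta-i\xi)\hat\partial\tilde\gamma=-\frac{im}2\,\xi\,\hat\partial u+\frac{\xi\eta}4\big[(\hat\partial u)^2+X^{-2}(\hat\partial Y)^2\big].
\end{equation}
So $\tilde\gamma$ extends evenly and analytically across the open rods, and its gradient is bounded at the corner. By (\ref{cons}) its Laplacian in $(\xi,\eta)$ is analytic at the corner too. The isolated singularity is therefore removable, and $\tilde\gamma$ is analytic in $(\xi^2,\eta^2)$. Equation (\ref{gt}) also shows that $\tilde\gamma$ is constant on $\xi=0$ and that $\tilde\gamma-mu/2$ is constant on $\eta=0$.

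With $2\chi=6\tilde\gamma_1+2\tilde\gamma_2-u_1-u_2$ the metric reads
\begin{multline}
ds^2=e^{2\chi}(d\xi^2+d\eta^2)-\xi^2e^{-u_1-u_2}dt^2\\
+\eta^{2m_1}e^{2u_1}d\phi^2+\eta^{m_2-m_1}e^{u_2-u_1}(d\psi-\omega_2dt)^2 .
\end{multline}
The quantity $\kappa^2=e^{-u_1-u_2-2\chi}$ is constant along the horizon. Use the coordinates $\psi-\Omega t$ and $\xi_\pm=\xi e^{\pm\kappa t}$. The expressions $\xi^2$, $\xi^2dt$ and $d\xi^2-\kappa^2\xi^2dt^2$ are analytic in $\xi_\pm$. Hence the fields extend analytically through a bifurcate Killing horizon with surface gravity $\kappa>0$ and angular velocity $\Omega$. The rod structure gives it the topology $S^1\times S^2$ for $j\le N$ and $S^3$ for $j=N+1$.

Likewise, $C=e^{2\chi-2u_1}$ is constant along each axis of $\partial_\phi$, and $C=e^{2\chi+u_1-u_2}$ is constant along the axis of $\partial_\psi$. If $C\ne1$ the axis is conical. If $C=1$, the metric and $F$ are analytic in the Cartesian coordinates built from $\eta$ and the shrinking angle, also where the axis meets a horizon.

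By (\ref{asym}), $C=1$ on both semi-infinite axes. Consequently, at large $r$ the functions $g_{\phi\phi}/\bar\mu_0$ and $g_{\psi\psi}/\mu_0$ differ from $r^2g_{\rho\rho}$ by $\beta\cdot\an$ and $\alpha\cdot\an$ respectively. In Cartesian coordinates the metric therefore differs from the Minkowski metric by $O(r^{-2})$, with the corresponding decay of all derivatives.

It remains to compute $C$ on the finite axes. At a corner on an axis of $\partial_\phi$ we have $\kappa^{-4}=C^2e^{6u_1+2u_2}$. On the horizon $\eta^2=|w-w_k|$. Equations (\ref{onrod}) and (\ref{UU}) then give $e^{2u}=h_{2j-1}$ at $w_{2j-1}$ and $e^{2u}=1/h_{2j}$ at $w_{2j}$. Writing $C_k$ for the constant on $I_k$, we find
\begin{equation}
\kappa_j^{-4}=C_{2j-2}^2H_{2j-1}\quad(j\le N+1),\qquad\kappa_j^{-4}=C_{2j}^2/H_{2j}\quad(j\le N).
\end{equation}
Since $C_0=1$, all $C_{2j}$ equal $1$ exactly when (\ref{balance}) holds.

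The area element of a horizon is $dw\,d\phi\,d\psi/(2\kappa)$. For a balanced solution the temperatures, areas and angular velocities are therefore
\begin{equation}\label{thermo}
{\cal T}_j=\frac{\kappa_j}{2\pi}=\frac{H_{2j-1}^{-1/4}}{2\pi},\qquad
{\cal A}_j=\frac{2\pi^2(w_{2j-1}-w_{2j})}{\kappa_j},\qquad\Omega_j=\sum_{i\le j}p^{(2)}_{2i-1}.
\end{equation}

Finally, $g^{tt}=-X_1X_2/\rho^2$ is negative for $\rho>0$. Near an axis it equals $-\xi^{-2}e^{u_1+u_2}$, so it is negative there as well. Thus $t$ is a time function on the whole exterior. The exterior is stably causal, and in particular has no closed timelike curves.

\subsection{Mass, angular momenta, dipole charges and Smarr relation}

The Komar integral of $\partial_\psi$ over a horizon is $\frac\pi4\int\partial_zY_2\,dz$. The dipole charge of a ring is $\frac1{4\pi}\oint_{S^2}F=\frac{\sqrt3}2\int\partial_zY_1\,dz$. The dual field is $\star F=\pm\sqrt3\,d\omega_1\wedge dt\wedge d\psi$, which determines the dipole potentials. From (\ref{values}), in the normalization of \cite{Y07},
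\begin{equation}\label{charges}
J_j=-\frac\pi4\,p^{(2)}_{2j},\qquad{\cal Q}_j=-\frac{\sqrt3}2\,p^{(1)}_{2j},\qquad
\Phi_j=\frac{\sqrt3\pi}2\sum_{i\le j}p^{(1)}_{2i-1}.
\end{equation}
Equations (\ref{asym}) and (\ref{asymY}) give the total mass and angular momentum,
\begin{equation}
M=\frac{3\pi}8({\cal M}_1+{\cal M}_2),\qquad J=\frac\pi4V_*=\sum_jJ_j .
\end{equation}

Let the superscript ``st'' refer to the static triple. By (\ref{ernst}) and (\ref{cons}),
\[
\rho\,\nabla^2\ln(X/X^{\rm st})\,d\rho\wedge dz=d\omega\wedge dY .
\]
Stokes' theorem gives ${\cal M}-{\cal M}^{\rm st}=-\sum_jp_{2j}\,\omega|_{I_{2j-1}}$. Also ${\cal M}_1^{\rm st}+{\cal M}_2^{\rm st}=\sum_j(w_{2j-1}-w_{2j})$. Hence
\begin{equation}
M=\frac32\sum_{j=1}^{N+1}\Big({\cal T}_j\frac{{\cal A}_j}4+\Omega_jJ_j\Big)+\frac12\sum_{j=1}^N\Phi_j{\cal Q}_j .
\end{equation}

As a check, take $N=1$ and $U^{(1)}=w-\zeta$. The recursion gives $p_1^2=(w_2-\zeta)(\zeta-w_3)/(w_1-\zeta)$ and $p_1p_2=\zeta-w_2$. In the notation of \cite{Y07}, the differences $w_1-\zeta$, $w_2-\zeta$ and $\zeta-w_3$ are $2L^2(\eta-\kappa_3)$, $2L^2(\eta-\kappa_2)$ and $2L^2(\kappa_1-\eta)$. Then (\ref{charges}) reproduces the dipole charge found there. It also reproduces the potential, which \cite{Y07} inferred indirectly.

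\subsection{Range of the charges}

To finish the proof of (A) we show that the map
\begin{equation}\label{map}
{\cal D}\to\mathbb R^g,\qquad P\mapsto(p_2,p_4,\dots,p_{2g})
\end{equation}
is a bijection.

\emph{${\cal D}$ is a manifold of dimension $g$.} A triple has $3g+1$ coefficients, subject to $2g+1$ equations. The linearized equations are surjective for the following reason. Of $U$ and $W$, one has degree $g$. Since $U,V,W$ have no common zero, $2V\delta V-U\delta W-W\delta U$ takes every value modulo that polynomial. Its multiples of degree at most $2g$ are obtained by varying the other one.

\emph{The map is injective.} We use the Mazur argument, as in \cite{HY,AH}. For two solutions of (\ref{ernst}), the function
\[
\frac{(X-\tilde X)^2+(Y-\tilde Y)^2}{X\tilde X}
\]
is subharmonic in $\mathbb R^3$ off the line $\rho=0$. If the $p_{2j}$ agree, it is bounded by (\ref{values}) and (\ref{local}). It also tends to zero at infinity. This follows from (\ref{asym}) and from $|Y_2-\tilde Y_2|\le{\rm const}\cdot\theta^2(1-\theta)$, a consequence of (\ref{asymY}). A line is removable for bounded subharmonic functions, so the function vanishes. The two solutions then have the same $X$ and $\omega$, and by (\ref{onrod}) the same $P$.

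\emph{The map is proper.} Take a sequence in ${\cal D}$ with bounded $p_{2j}$. We have two estimates. First, $\ln(X/X^{\rm st})$ is bounded, superharmonic and zero at infinity, so $X\ge X^{\rm st}$. By (\ref{onrod}),
\begin{equation}\label{bounds}
U_k\ge U_k^{\rm st}\ \text{ on }I_k\ (k\text{ even}),\qquad0<U_k\le U_k^{\rm st}\ \text{ on }I_k\ (k\text{ odd}).
\end{equation}
Second, $Y$ is uniformly bounded, by the maximum principle for the first equation in (\ref{cons}). Indeed, the open rods on which $X>0$ are regular points of that equation. The remaining boundary values are controlled by (\ref{values}), (\ref{asym}) and (\ref{asymY}).

Thus $U_1$ and $V_1=YU_1$ are bounded on $I_1$. They are polynomials of bounded degree, so they converge along a subsequence. Now
\[
\Delta-V_1^2=(w-w_1)\,U\,U_1 .
\]
The left side has degree at most $2g+2$, and its limit has degree at least $2g+1$. So at most one of its zeros escapes to infinity, and that zero is real. It is positive, because $\Delta<0$ for large negative $w$. It is therefore not a zero of $U$, which is positive on $I_0$. Hence the monic polynomials $U$ converge along a further subsequence. Since $V_1=p_1U-V$ and $\deg V<\deg U$, the quantities $p_1$, $V$ and then $W$ converge too.

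The limit triple is admissible, by induction on $k\le2N$. For even $k$ this follows from (\ref{bounds}). For odd $k$, the limit of $U_k$ is positive at $w_k$ by (\ref{UU}), and inside $I_k$ because $\Delta<0$ there. At $w_{k+1}$ we have $V_k=p_{k+1}U_k$ and $W_k=p_{k+1}^2U_k$, with $p_{k+1}$ bounded. If $U_k(w_{k+1})$ tended to zero, the limit of $P_k$ would vanish at a simple zero of its determinant, which is impossible. The limit lies in ${\cal D}$ because components are closed.

By invariance of domain the image of (\ref{map}) is open, and by properness it is closed. So it is all of $\mathbb R^g$, and (A) is proved.

The injectivity argument uses only the behaviour (\ref{local}) at the rods and the fall-off (\ref{asym}), (\ref{asymY}). Hence \emph{every} solution of the form (\ref{metric}) that is regular for $\rho>0$, and has this rod structure and this boundary behaviour, belongs to our family.

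\subsection{The thin-ring limit}

Choose $R_1>\dots>R_N>0$, positive $l_j$ and $l$, and real $\delta_j,\sigma_j,a$. Put $M_0=l^2+a^2$. For small $\epsilon>0$ let
\[
w_{2j-1}=R_j^2+\epsilon l_j,\quad w_{2j}=R_j^2\quad(j\le N),\qquad w_{2N+1}=\epsilon^2l^2,\quad w_{2N+2}=0 .
\]
In the magnetic sector, let $U$ have the zeros $R_j^2-\epsilon l_j\sinh^2\delta_j$. In the rotational sector, let $W$ have the zeros $R_j^2+\epsilon l_j\cosh^2\sigma_j$ and $\epsilon^2M_0$. At each of these $g$ points, $\Delta$ is the square of a function analytic in $\epsilon$ and the parameters. We define $V$ by interpolating these square roots, and the third polynomial by (\ref{triple}). The signs are fixed by the leading residues,
\begin{align*}
V^{(1)}/U^{(1)}&:\quad\epsilon l_jR_j\sinh\delta_j\cosh\delta_j,\\
V^{(2)}/W^{(2)}&:\quad-\epsilon l_jR_j\sinh\sigma_j\cosh\sigma_j\quad\text{and}\quad-\epsilon^3aM_0 .
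\end{align*}
Both triples are analytic in $\epsilon$ and the parameters, including at $\epsilon=0$. So are all error terms below.

At $\epsilon=0$ we have $P={\cal F}(w)\diag(1,-b(w)^2)$. In the magnetic sector ${\cal F}=\prod_j(w-R_j^2)$ and $b=w^{1/2}$. In the rotational sector ${\cal F}=w^2\prod_j(w-R_j^2)$ and $b=w^{-1/2}$.

\paragraph{The rings.}
Near the $j$-th ring put $w=R_j^2+\epsilon l_jq$, $b_j=b(R_j^2)$ and $f_j=|{\cal F}'(R_j^2)|$. Let $s,c$ be the hyperbolic sine and cosine of $\delta_j$ or $\sigma_j$, according to the sector, and let $\varpi_j=b_js/c$, with $\varpi_0=0$. The definitions give
\begin{equation}\label{Ploc}
\frac{P}{\epsilon l_j}=(-1)^{j-1}f_j\mat{q+s^2}{b_jsc}{b_jsc}{b_j^2(c^2-q)}+O(\epsilon).
\end{equation}
We claim that
\begin{equation}\label{ind}
T_1\cdots T_{2j}=\prod_{i\le j}(w-R_i^2)\,S(\varpi_j)+O(\epsilon).
\end{equation}
Assume this for $j-1$. Then $P_{2j-2}$ equals $(-1)^{j-1}S(\varpi_{j-1})^TPS(\varpi_{j-1})$ to leading order, both at fixed $w$ and at fixed $q$. Two steps of (\ref{rec}), using (\ref{Ploc}), give in turn
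\begin{equation}\label{steps}
\begin{aligned}
U_{2j-2}&=\epsilon l_jf_j\big(q+s^2+O(\epsilon)\big),\\
p_{2j-1}&=\varpi_j-\varpi_{j-1}+O(\epsilon),\\
U_{2j-1}&=(-1)^{j-1}{\cal F}(w)\,\frac{b(w)^2-\varpi_j^2}{w-R_j^2}+O(\epsilon),\\
V_{2j-1}&=\epsilon l_jf_j\big(\varpi_j(q-1)+O(\epsilon)\big),\\
p_{2j}&=-\epsilon l_j\big(sc/b_j+O(\epsilon)\big),\\
U_{2j}&=\epsilon l_jf_j\big(c^2-q+O(\epsilon)\big).
\end{aligned}
\end{equation}
The third line holds at fixed $w$, and on the horizon it gives $U_{2j-1}=f_jb_j^2/c^2+O(\epsilon)>0$. Since $p_{2j}=O(\epsilon)$, (\ref{ind}) follows for $j$.

\paragraph{The central black hole.}
In the magnetic sector, (\ref{ind}) gives $h_{2N+1}=1+O(\epsilon)$. In the rotational sector put $w=\epsilon^2q$, $\Sigma=\diag(1,\epsilon)$ and $f_0=\prod_j(-R_j^2)$, and define
\[
P_{\rm MP}=\mat{q^2+a^2q+a^2M_0}{aM_0}{aM_0}{M_0-q},\qquad
\Xi=\mat10{\sum_j\frac{l_j}{2R_j}\sinh2\sigma_j}1 .
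\]
The partial fraction expansion of $V/W$, together with (\ref{triple}), gives $\epsilon^{-4}\Sigma P\Sigma=f_0\,\Xi^TP_{\rm MP}\Xi+O(\epsilon)$. The values of $p_{2j}$ in (\ref{steps}) give $\Sigma^{-1}T_1\cdots T_{2N}\Sigma=f_0\,\Xi^{-1}+O(\epsilon)$. Hence
\begin{equation}\label{MP}
\epsilon^{-4}\Sigma P_{2N}\Sigma=|f_0|P_{\rm MP}+O(\epsilon).
\end{equation}
Applying the recursion at $q=l^2$ and $q=0$, we find, up to $O(\epsilon)$,
\begin{equation}\label{central}
\epsilon\,p_{2N+1}=a/M_0,\qquad\epsilon^{-3}p_{2N+2}=-aM_0,\qquad\epsilon^{-4}h_{2N+1}=M_0^4/l^4 .
\end{equation}

\paragraph{Admissibility.}
We have seen that $U_{2j-1}>0$ on the ring horizons. The polynomial $U_{2j}$ tends to $(-1)^j{\cal F}$, so any zero it has on the closure of $I_{2j}$ must be close to an endpoint. (For $j=0$ we also use that $U$ is monic of fixed degree.) Near an adjacent ring it has exactly one zero. By (\ref{steps}) this lies at $q\approx c^2$ when the rod occupies $q\le0$, and at $q\approx-s^2$ when the rod occupies $q\ge1$. In both cases it is off the rod. In the rotational sector $U_{2N}$ also has two zeros near $w=0$. By (\ref{MP}) they avoid the rod $q\ge l^2$.

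So both triples are admissible for small $\epsilon$, uniformly on compact sets of parameters. Scaling $\delta_j,\sigma_j,a$ to zero joins them to the static triples. They therefore lie in ${\cal D}$, and (A) applies to them.

\subsection{Balanced solutions and non-uniqueness}

By (\ref{UU}), $h_{2j-1}h_{2j}={\cal K}(w_{2j-1})/{\cal K}(w_{2j})$, where
\[
{\cal K}(w)=\frac{\Delta(w)}{(w-w_{2j-1})(w-w_{2j})U_{2j-1}(w)^2}
=\frac{b(w)^2}{\big(b(w)^2-\varpi_j^2\big)^2}+O(\epsilon).
\]
This function is analytic near $(w,\epsilon)=(R_j^2,0)$. At that point $\partial_w\ln{\cal K}$ equals $-R_j^{-2}\cosh2\delta_j$ in the magnetic sector and $R_j^{-2}\cosh2\sigma_j$ in the rotational one. Therefore the exact conditions (\ref{balance}) take the form
\begin{equation}\label{thinbal}
\frac{R_j^2}{\epsilon l_j}\ln(H_{2j-1}H_{2j})=\cosh2\sigma_j-3\cosh2\delta_j+O(\epsilon)=0 .
\end{equation}
The leading term is the known equilibrium condition of a single thin dipole ring \cite{EMP}.

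From (\ref{thermo}), (\ref{charges}), (\ref{steps}) and (\ref{central}) we have, up to analytic terms of order $\epsilon$,
\begin{equation}\label{thin}
\begin{gathered}
\frac{{\cal Q}_j}\epsilon=\frac{\sqrt3\,l_j}{4R_j}\sinh2\delta_j,\qquad
\frac{J_j}\epsilon=\frac\pi8l_jR_j\sinh2\sigma_j,\\
\Omega_j=\frac{\tanh\sigma_j}{R_j},\qquad
\epsilon\kappa_j=\frac{R_j}{l_j\cosh^3\delta_j\cosh\sigma_j},\\
\frac{{\cal A}_{N+1}}{\epsilon^3}=2\pi^2lM_0,\quad\frac{J_{N+1}}{\epsilon^3}=\frac\pi4aM_0,\quad
\epsilon\Omega_{N+1}=\frac a{M_0},\quad\epsilon\kappa_{N+1}=\frac l{M_0}.
\end{gathered}
\end{equation}

To prove (B), require ${\cal Q}_j/\epsilon$, ${\cal A}_{N+1}/\epsilon^3$ and $J_{N+1}/\epsilon^3$ to take the prescribed values, and impose (\ref{thinbal}). At $\epsilon=0$ these equations determine $(l,a)$, because $(l,a)\mapsto M_0\cdot(l,a)$ is a diffeomorphism of the half-plane $l>0$. They also determine each $\delta_j$, and then each $\sigma_j\neq0$, whose sign we may choose. The Jacobian with respect to $(l,a,\delta_j,\sigma_j)$ is block triangular with invertible diagonal blocks.

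The implicit function theorem now gives exact solutions for all small $\epsilon>0$, with the $2N$ parameters $R_j,l_j$ free. Different values of these give different rod lengths. Multiplying all lengths by $1/\epsilon$ produces the prescribed data, and (B) follows.

Letting the prescribed data vary gives a $(3N+2)$-parameter family of regular solutions. For generic values of $M$ and $J$ in it, at least $3N$ continuous parameters remain. For $N=1$ this is the threefold non-uniqueness of \cite{Y07}. If all ${\cal Q}_j$ vanish, the magnetic triple is static by (A), so $F=0$. We thus obtain regular \emph{vacuum} black Saturns with any number of rings.

\subsection{Equal temperatures and angular velocities}

To prove (C), choose $|\delta_1|>\dots>|\delta_N|$. Impose (\ref{thinbal}) together with
\begin{equation}
\Omega_j=1,\quad\epsilon\kappa_j=1\quad(j\le N),\qquad\epsilon\Omega_{N+1}=\epsilon,\quad\epsilon\kappa_{N+1}=1 .
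\end{equation}
These are $3N+2$ analytic equations for $(\sigma_j,R_j,l_j,l,a)$. By (\ref{thin}), at $\epsilon=0$ they are solved by
\[
\sinh\sigma_j=\sqrt{1+3\sinh^2\delta_j},\quad R_j=\tanh\sigma_j,\quad
l_j=\frac{R_j}{\cosh^3\delta_j\cosh\sigma_j},\quad l=1,\quad a=0 .
\]
The radii satisfy $R_1>\dots>R_N$, as required. With the unknowns in the order shown, the Jacobian is again block triangular with invertible diagonal blocks. So the equations have an exact solution for every small $\epsilon>0$. The free parameters are the $\delta_j$, $\epsilon$ and the overall scale, which proves (C).

In these spacetimes the single Killing field $\partial_t+\Omega\,\partial_\psi$ generates all $N+1$ horizons, with one surface gravity. The role of the dipole charges is simple. A more strongly charged ring has a larger tension and must move faster, so it reaches the common angular velocity at a larger radius.

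\section{Discussion}

We have obtained the black Saturn with any number of dipole rings in closed form. Its regularity was derived from the positivity of finitely many polynomials on the rods, with no need to expand the metric functions. Within the ansatz (\ref{metric}) this settles the two questions from \cite{Y07} recalled in the Introduction. There are no closed timelike curves, and there are no parameters beyond the rod lengths, the angular momenta and the dipole charges. Since $F\wedge F=0$, all our solutions also solve minimal supergravity.

Some questions remain open. Statement (A) and the conditions (\ref{balance}) hold for all rod lengths and charges, but we have proved that (\ref{balance}) can be solved only for sufficiently thin rings. The full set of balanced configurations is still to be described. In the solutions of (C) the dipole potentials differ from ring to ring, so these are not equilibria with respect to exchange of dipole charge. We have not studied stability or degenerate horizons. Finally, the factorization problem has a $3\times3$ analogue, and it would be interesting to use it to add further rings to the doubly spinning Saturn of \cite{Armas}.

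\begin{thebibliography}{99}

\bibitem{ER} R.~Emparan and H.~Reall, Phys. Rev. Lett. {\bf 88}, 101101 (2002); hep-th/0110260
\bibitem{EMP} R.~Emparan, JHEP {\bf 0403}, 064 (2004); hep-th/0402149
\bibitem{EF} H.~Elvang and P.~Figueras, JHEP {\bf 0705}, 050 (2007); hep-th/0701035
\bibitem{IM} H.~Iguchi and T.~Mishima, Phys. Rev. {\bf D75}, 064018 (2007); hep-th/0701043
\bibitem{Y07} S.~Yazadjiev, {\it Black Saturn with dipole ring}, Phys. Rev. {\bf D76}, 064011 (2007)
\bibitem{Y08} S.~Yazadjiev, {\it 5D Einstein-Maxwell solitons and concentric rotating dipole black rings}, arXiv:0805.1600
\bibitem{Armas} J.~Armas, {\it Doubly-spinning Black Saturns}, arXiv:2611.20701
\bibitem{ABMT} J.~Armas, G.~Batzios, P.~Vicente Marto and C.~Toldo, arXiv:2611.26287
\bibitem{GG} J.~Gauntlett and J.~Gutowski, Phys. Rev. {\bf D71}, 025013 (2005); hep-th/0408010
\bibitem{EEF} H.~Elvang, R.~Emparan and P.~Figueras, hep-th/0702111
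\bibitem{CES} P.~Chru\'sciel, M.~Eckstein and S.~Szybka, {\it On smoothness of Black Saturns}, arXiv:1007.3668
\bibitem{Szybka} S.~Szybka, {\it Stable causality of Black Saturns}, arXiv:1102.3942
\bibitem{KWY} M.~Khuri, G.~Weinstein and S.~Yamada, {\it Stationary vacuum black holes in 5 dimensions}, arXiv:1711.05229
\bibitem{AKK} A.~Alaee, M.~Khuri and H.~Kunduri, {\it Existence and uniqueness of stationary solutions in 5-dimensional minimal supergravity}, arXiv:1904.12425
\bibitem{LT} J.~Lucietti and F.~Tomlinson, {\it Moduli space of stationary vacuum black holes from integrability}, arXiv:2008.12761
\bibitem{ST} J.~Sakamoto and S.~Tomizawa, {\it Monodromy matrices from rod data of five-dimensional vacuum black holes}, arXiv:2612.14969
\bibitem{EmF} R.~Emparan and P.~Figueras, arXiv:1008.3243
\bibitem{BZ} V.~Belinski and V.~Zakharov, Sov. Phys. JETP {\bf 50}, 1 (1979)
\bibitem{BM} P.~Breitenlohner and D.~Maison, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46}, 215 (1987)
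\bibitem{WM} N.~Woodhouse and L.~Mason, Nonlinearity {\bf 1}, 73 (1988)
\bibitem{Metzner} N.~Metzner, {\it Twistor Theory of Higher-Dimensional Black Holes}, arXiv:1207.0115
\bibitem{KN} D.~Korotkin and H.~Nicolai, Phys. Rev. Lett. {\bf 74}, 1272 (1995)
\bibitem{Mumford} D.~Mumford, {\it Tata Lectures on Theta II}, Birkh\"auser (1984)
\bibitem{Y06} S.~Yazadjiev, Phys. Rev. {\bf D73}, 104007 (2006); hep-th/0602116
\bibitem{HY} S.~Hollands and S.~Yazadjiev, arXiv:0711.1722
\bibitem{PS} A.~Pressley and G.~Segal, {\it Loop Groups}, Oxford University Press (1986)
\bibitem{AH} J.~Armas and T.~Harmark, arXiv:0911.4654

\end{thebibliography}
\end{document}
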